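\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{art}[thm]{}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\V}{\mathscr V}
\newcommand{\Vbar}{\overline{\mathscr V}}
\newcommand{\Hcal}{\mathscr H}
\newcommand{\Weyl}{\mathsf W}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Nt}{\widetilde N}
\newcommand{\an}{{\rm an}}
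\newcommand{\can}{{\rm can}}
\newcommand{\DHm}{{\rm DH}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Pluripotential theory for spherical varieties]{Pluripotential theory for spherical varieties and non-archimedean Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos Gil, Gubler, Jell and K\"unnemann proved that the invariant plurisubharmonic functions on a toric variety are the same over the complex numbers and over a non-archimedean field. We determine what remains of this correspondence when the torus is replaced by a reductive group. Over every non-archimedean field, the invariant semipositive metrics on a projective spherical variety are given by convex functions on a polyhedron, and the Monge--Amp\`ere operator becomes a weighted real Monge--Amp\`ere operator. Over the complex numbers, this is true precisely under an infinitesimal condition which we call polarity. For polar varieties we obtain the correspondence on all invariant open subsets, outside finitely many residue characteristics. Exceptional characteristics do occur.
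\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A plurisubharmonic (psh) function on $(\C^\times)^n$ which depends only on the absolute values of the coordinates is a convex function of their logarithms, and its Monge--Amp\`ere measure is a real Monge--Amp\`ere measure. Burgos Gil, Philippon and Sombra \cite{BPS} found the same description for semipositive toric metrics over discretely valued fields. Burgos Gil, Gubler, Jell and K\"unnemann \cite[Theorem B]{BGJK} turned this analogy into a \emph{correspondence theorem}: over any open subset of a tropical toric variety, the continuous invariant $\theta$-psh functions on the complex variety and on its Berkovich counterpart are given by the same convex functions. The correspondence respects Monge--Amp\`ere measures. It led them to the solution of the invariant Monge--Amp\`ere equation on toric and on abelian varieties \cite[Theorems C and E]{BGJK}.

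The tropical side of this theory has since been extended to subvarieties of abelian and toric varieties \cite{GS,Lin} and to abstract tropical varieties \cite{BMP,APW}, where the Monge--Amp\`ere equation need not have a solution. The variational approach of Boucksom, Favre and Jonsson \cite{BFJ} has been carried to further fields and to singular varieties \cite{FGK,Wu,FHX}. It gives existence of solutions, but neither a formula for them nor an exact comparison with complex geometry.

In this paper we replace the torus in the correspondence theorem by an arbitrary reductive group, and hence toric varieties by spherical varieties. Some parts of the picture are known. Over $\C$, invariant psh functions were related to convex functions by Azad and Loeb \cite{AL} for symmetric spaces and by Delcroix \cite{Del20} for horosymmetric varieties. For general complex spherical varieties, logarithm maps are studied in \cite{BHHK}. Over a trivially valued ground field, there is the spherical tropicalization of \cite{TV,Coles}, and the equivariant test configurations of a complex spherical variety correspond to piecewise affine functions on its moment polytope \cite{Del23}.

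One would like the correspondence theorem to hold for all spherical varieties and all fields. We will see that the non-archimedean theory is always described by convex functions, that the complex theory is not, and that the obstruction can be determined exactly.

\subsection{Tropical spherical varieties}
Let $G$ be a split connected reductive group over $\Z$ with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $K$ be either $\C$ or a non-archimedean field. A \emph{polarized spherical variety} $(X,L)$ over $K$ is a geometrically integral projective $G_K$-variety $X$ on which $B$ has geometrically a dense orbit, together with an ample $G$-linearized line bundle $L$. We require $X$ to be normal only in the archimedean case. We put $n\coloneqq\dim X$. The role of the compact torus is played by a maximal compact subgroup $\bS_\infty$ of $G(\C)$, respectively by the affinoid subgroup $\bS_v$ of $G_K^\an$ defined by the integral structure of $G$. The subscripts $\infty$ and $v$ distinguish the two cases and will often be omitted.

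Let $\Delta$ be the moment polytope of $(X,L)$ and let $E$ be its affine span in the real weight space. Put $r\coloneqq\dim E$ and let $E^+$ be the set of dominant elements of $E$. Let $N_\R$ be dual to the direction of $E$. The normal fan $\Sigma$ of $\Delta$ defines a tropical toric variety $N_\Sigma$ which compactifies $N_\R$. The \emph{Duistermaat--Heckman measure} on $\Delta$ is
\[
\DHm\coloneqq P(\lambda)\,d\lambda,\qquad P(\lambda)\coloneqq\prod_\alpha\langle\lambda,\alpha^\vee\rangle .
\]
Here $\alpha$ runs through the positive roots whose coroots do not vanish identically on $E$, and the Lebesgue measure $d\lambda$ on $E$ is normalized by $\DHm(\Delta)=\deg_L(X)$.

We fix $\lambda_0$ in the relative interior $\Delta^\circ$ of $\Delta$ and put $h(a)\coloneqq\max_{\lambda\in\Delta}\langle\lambda-\lambda_0,a\rangle$ for $a\in N_\R$. For a locally convex function $u$ on a subset of $N_\R$, let $\partial u(a)$ be the set of $\lambda\in E$ such that $u-\langle\lambda-\lambda_0,\cdot\rangle$ has a local minimum on this subset at $a$. The elements of $\partial u(a)$ for \emph{interior} points $a$ of the subset are the \emph{slopes} of $u$. Metrics are written additively, and $\phi_\can$ is the invariant semipositive metric on $L$ defined in \ref{linear}.

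\begin{theointro}\label{thmA}
Let $(X,L)$ be a polarized spherical variety over an arbitrary non-archimedean field $K$. There are a convex polyhedron $\V_K\subset N_\R$ with non-empty interior and a continuous map $\trop_v$ from $X^\an$ onto the closure $\Vbar_K$ of $\V_K$ in $N_\Sigma$ with the following properties.
\begin{enumerate}
\item The map $\trop_v$ is the quotient by $\bS_v$. It identifies $\Vbar_K$ with a canonical compact subset of $X^\an$, the \emph{skeleton}.
\item Let $\varphi$ be a continuous function on $\Vbar_K$. The metric $\phi\coloneqq\phi_\can+\varphi\circ\trop_v$ is semipositive if and only if $u\coloneqq\varphi+h$ is convex on $\V_K$ with slopes in $\Delta$.
\item In this case, the measure $c_1(L,\phi)^{\wedge n}$ is carried by the subset $\V_K$ of the skeleton, and the mass of a Borel set $A\subset\V_K$ is $\DHm(\Delta\cap\partial u(A))$.
\end{enumerate}
\end{theointro}

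Nothing is assumed about the characteristic or about the reduction of $X$. For smooth $u$, the measure in (iii) has density $P(\lambda_0+\nabla u)\det D^2u$ in the interior of $\V_K$.

\subsection{The correspondence theorem}
Now let $(X_\infty,L_\infty)$ be a complex polarized spherical variety. Theorem \ref{thmA} for the trivial absolute value on $\C$ yields a cone $\V$, which up to sign is the valuation cone of Luna and Vust. Let $\mathfrak u$ and $\mathfrak u^-$ be the Lie algebras of $U$ and $U^-$. We call $(X_\infty,L_\infty)$ \emph{polar} if there is a non-zero vector $y\in L_\infty^{-1}$ above the dense $B$-orbit such that
\[
\mathfrak u^-\cdot y\subset\mathfrak u\cdot y
\]
in the tangent space of the total space of $L_\infty^{-1}$. The name is borrowed from the polar representations of Dadok and Kac \cite{DK}. Toric varieties, horospherical varieties and equivariant compactifications of reductive groups are polar for every polarization. Symmetric varieties are polar under a condition on $L_\infty$ (Example \ref{polar examples}).

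In Definition \ref{corresponding}, we say when a polarized spherical variety over a non-archimedean field $K$ \emph{corresponds} to a polar one. The main requirement is that $\V_K$ be a translate of $\V$, and we then identify the two. Let $\theta_w\coloneqq c_1(L_w,\phi_\can)$ for $w\in\{\infty,v\}$.

\begin{theointro}\label{thmB}
Let $(X_\infty,L_\infty)$ be polar. Then the quotient by $\bS_\infty$ is a map $\trop_\infty\colon X_\infty^\an\to\Vbar$, and a corresponding variety exists over every algebraically closed non-archimedean field whose residue characteristic is zero or sufficiently large. For every corresponding variety $(X_v,L_v)$ and every open subset $W$ of $\Vbar$, the maps $\varphi\mapsto\varphi_w\coloneqq\varphi\circ\trop_w$ identify the following sets:
\begin{enumerate}
\item the continuous $\bS_\infty$-invariant $\theta_\infty$-psh functions on $\trop_\infty^{-1}(W)$;
\item the continuous functions $\varphi$ on $W$ such that $\varphi+h$ is locally convex on $W\cap\V$ with slopes in $E^+$;
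\item the continuous $\bS_v$-invariant $\theta_v$-psh functions on $\trop_v^{-1}(W)$.
\end{enumerate}
Above $W\cap\V$, the Monge--Amp\`ere measures of $\varphi_\infty$ and $\varphi_v$ have the same image, and the second one is supported on the skeleton.
\end{theointro}

For $G=T$, we have $E^+=E$ and $\V_K=N_\R$ for all $K$. As the statement is local on $\Vbar$, we recover \cite[Theorem B]{BGJK}. In general, polarity cannot be dropped, whatever maps and reference metrics one uses.

\begin{theointro}\label{thmC}
Let $(X_\infty,L_\infty)$ and $(X_v,L_v)$ be polarized spherical varieties over $\C$ and over a non-archimedean field $K$, with moment polytopes of equal dimension. Choose any continuous invariant reference metrics. Assume that some homeomorphism $X_\infty^\an/\bS_\infty\to X_v^\an/\bS_v$ identifies the potentials of the invariant continuous semipositive metrics on the two sides. Then $(X_\infty,L_\infty)$ is polar and $\V_K$ is affinely isomorphic to $\V$.
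\end{theointro}

Thus the correspondence fails for the diagonal action of ${\rm SL}_2$ on $(\PP^1\times\PP^1,\mathscr O(1,2))$. It also fails for the polar variety of plane conics over $\C_2$, see \S\ref{subsec: necessity}. What survives for all complex spherical varieties is a description of the Monge--Amp\`ere measure as a transport of $\DHm$ for a non-linear cost (Theorem \ref{transport}).

\subsection{Spherical Monge--Amp\`ere equations}
Theorem \ref{thmA} gives a formula for the solution of the invariant Monge--Amp\`ere equation, which extends \cite[Theorem C]{BGJK}. As in that paper, $\mathscr E(L)$ is the class of singular semipositive metrics whose non-pluripolar Monge--Amp\`ere measure has full mass.

\begin{theointro}\label{thmD}
In the setting of Theorem \ref{thmA}, let $\mu$ be a positive Radon measure on $\V_K$ of mass $\deg_L(X)$. Up to adding a constant, there is a unique invariant $\phi\in\mathscr E(L)$ with $c_1(L,\phi)^{\wedge n}=\mu$. It is given by the convex function
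\[
u(a)=\sup_{\lambda\in\Delta^\circ}\bigl(\langle\lambda-\lambda_0,a\rangle-c(\lambda)\bigr),
\]
where $c$ is a convex function on $\Delta^\circ$ whose gradient transports $\DHm$ to $\mu$. If $\mu$ has compact support, then $\phi$ is continuous.
\end{theointro}

The Cartan decomposition and the complete reducibility used in the known cases are not available over a general non-archimedean field. We use instead the power reductivity of Franjou and van der Kallen \cite{FK}, and we compute relative volumes with the filtration of Grosshans \cite{Gro92}. This computation follows the method of Witt Nystr\"om \cite{WN} and Boucksom--Chen \cite{BC}. A similar passage from relative volumes to optimal transport was used by Li \cite{Li} for Calabi--Yau degenerations. The convexity of $\V_K$ is then deduced from the locality of the Monge--Amp\`ere operator. We note that Theorem \ref{thmA} is a global statement. We prove its local version only under an additional hypothesis (Proposition \ref{local}), which holds in the situation of Theorem \ref{thmB}.

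\subsection{Notation and conventions}
Non-archimedean fields are complete, and the absolute value may be trivial. The valuation ring of $K$ is $K^\circ$. Tropicalization uses $\log|\cdot|$, so its sign is opposite to that in \cite{BGJK}. We choose $\bS_\infty$ to contain the maximal compact subgroup of $T(\C)$. A finite lower semicontinuous convex function on a polytope is continuous \cite[Theorem 10.2]{Roc}; this will be used several times.

Let $Y$ be the complement of the zero section in $L^{-1}$. We view $s\in R_k\coloneqq H^0(X,L^{\otimes k})$ as a homogeneous function of degree $k$ on $Y$, with $(g\cdot s)(y)=s(g^{-1}y)$. A \emph{metric} is a continuous real function $\phi$ on $Y^\an$ with $\phi(ty)=\phi(y)+\log|t|$; singular metrics occur only in Section \ref{sec: MA equations}. We put $\|s\|_\phi\coloneqq\max|s|e^{-k\phi}$. A \emph{Fubini--Study metric} has the form $\frac1k\max_i(\log|s_i|+c_i)$ for finitely many $s_i\in R_k$ and $c_i\in\R$. Uniform limits of such metrics are \emph{semipositive}.

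A metric on an open subset of $X^\an$ is \emph{psh} if its local weights are psh. In the non-archimedean case, this means that its first Chern current in the sense of \cite{CD} is positive. A function $\varphi_w$ is $\theta_w$-psh if $\phi_\can+\varphi_w$ is psh. Semipositive metrics are uniform limits of smooth psh metrics. For metrics which are locally such limits, mixed Monge--Amp\`ere measures are defined. They are multilinear, local on $X^\an$ and continuous under uniform convergence \cite[\S5.6, \S6.3]{CD}, \cite[\S8]{BE}. We write $\MA(\phi)\coloneqq c_1(L,\phi)^{\wedge n}$.

\section{Invariant semipositive metrics}

In this section, $(X,L)$ is a polarized spherical variety over $\C$ or over a non-archimedean field. We show that an invariant semipositive metric is determined by the norms of the highest weight vectors.

\subsection{Highest weight vectors and invariance}

\begin{art}\label{weights}
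Let $\Gamma$ be the monoid of pairs $\gamma=(k,\chi)$ such that $R_k$ contains a $B$-eigenvector $f_\gamma$ of weight $\chi$. It is finitely generated \cite{Gro97}. Since $B$ has a dense orbit, $f_\gamma$ is unique up to a scalar. The group $\Mt$ generated by $\Gamma$ is free. Hence we can choose rational functions $f_\gamma$ on $Y$, for all $\gamma\in\Mt$, with $f_\gamma f_{\gamma'}=f_{\gamma+\gamma'}$. The \emph{moment polytope} $\Delta$ is the convex hull of the points $\chi/k$ with $(k,\chi)\in\Gamma$ and $k>0$. We identify $E$ with the hyperplane $k=1$ in $\Mt_\R$.

Let $X_0\subset X$ be the locus where no $f_\gamma$ with $\gamma\in\Gamma$ vanishes. Geometrically it is the dense $B$-orbit, because the ideal of the complement of this orbit contains a $B$-eigenvector. Put $O\coloneqq G\cdot X_0$, and let $Y_0$ and $Y_O$ be the preimages of $X_0$ and $O$ in $Y$.

For $\lambda=\chi/k$, let $\ell_\lambda\coloneqq\frac1k\log|f_{(k,\chi)}|$. For fixed $y\in Y^\an$, the function $\gamma\mapsto\log|f_\gamma(y)|$ is linear on a face of $\Gamma$ and equal to $-\infty$ elsewhere. So we can define $\ell_\lambda$ for all $\lambda\in\Delta$ by taking convex combinations, with $0\cdot(-\infty)=0$. As a function with values in $\R\cup\{-\infty\}$, $\ell_\lambda(y)$ is continuous in $y$ and upper semicontinuous in $(\lambda,y)$. For $y\in Y_0^\an$, it is finite and affine in $\lambda$.
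\end{art}

\begin{art}\label{coefficients}
The abelian group $\Z[G]$ is free, as it is contained in the coordinate ring of the big cell. We fix a basis $(e_i)$ and define the \emph{coefficients} $s_i\in R_k$ of $s\in R_k$ by
\[
s(gy)=\sum_ie_i(g)s_i(y).
\]
By associativity, the $\Z$-span of the $s_i$ is a $G$-submodule over $\Z$. It contains $s$, and it contains the coefficients and the weight components of each of its elements.

Let $K$ be non-archimedean. For every valued extension $F$ of $K$, the maximum norm $|\cdot|$ on $F[G]$ with respect to $(e_i)$ is multiplicative, since the fibres of $G$ are geometrically integral. Therefore
\[
|s(\sigma y)|\coloneqq\max_i|s_i(y)|
\]
defines a continuous self-map $\sigma$ of $Y^\an$ and of $X^\an$. This is the product with the Shilov point of $\bS$ in the sense of Berkovich \cite[\S5.2]{Ber}. We have
\begin{equation}\label{sigma}
|s(y)|\le|s(\sigma y)|,\qquad |s_i(\sigma y)|\le|s(\sigma y)|,
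\end{equation}
and hence $\sigma^2=\sigma$. The point $\sigma y$ lies in the $\bS$-orbit of $y$. It depends only on this orbit, because translations by $G(F^\circ)$ preserve the norm of $F[G]$. So a function or a metric $\phi$ is $\bS$-invariant if and only if $\phi\circ\sigma=\phi$, and the \emph{skeleton} $\sigma(X^\an)$ is homeomorphic to $X^\an/\bS$. For an invariant metric $\phi$, we get
\begin{equation}\label{coefficient norm}
\|s_i\|_\phi\le\|s\|_\phi .
\end{equation}
\end{art}

\begin{art}\label{separation}
Differences of invariant semipositive metrics separate the points of $X^\an/\bS$. In the non-archimedean case, this holds because differences of Fubini--Study metrics separate the points of $X^\an$, and $\phi\circ\sigma$ is a Fubini--Study metric whenever $\phi$ is.

Over $\C$, let $\Hcal$ be the set of metrics $\frac1{2k}\log\sum_j|t_j|^2$, where $L^{\otimes k}$ is very ample and $(t_j)$ is an orthonormal basis of $R_k$ for an $\bS$-invariant inner product. Fix $\psi\in\Hcal$. By the Stone--Weierstrass theorem, the functions $Qe^{-2k\psi}$, with $Q$ a hermitian form in the elements of some $R_k$, are dense in $C(X^\an)$. By averaging, those with invariant $Q$ separate the orbits. Every invariant $Q$ is a difference of invariant positive definite forms. So already the differences of elements of $\Hcal$ separate the orbits.
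\end{art}

We will use the following theorem of Franjou and van der Kallen \cite{FK}. It is the power reductivity of $G$, combined with the transfer principle $A^U=(A\otimes\Z[G]^U)^G$.

\begin{thm}\label{power reductivity}
Let $G$ act rationally on a commutative ring $A$ and let $J$ be a $G$-stable ideal. Then every element of $(A/J)^U$ has a power which lifts to $A^U$.
\end{thm}

\subsection{The Legendre transform}
For $\lambda\in\Delta$, we define the invariant function
\[
\Phi_\lambda(y)\coloneqq\begin{cases}\max_{g\in\bS}\ell_\lambda(gy)&\text{in the complex case,}\\ \ell_\lambda(\sigma y)&\text{in the non-archimedean case.}\end{cases}
\]
It has the same continuity properties as $\ell_\lambda(y)$. For $y\in Y_O^\an$, it is finite, convex and continuous in $\lambda$. In the complex case this is seen by restricting the maximum to the dense set of $g\in\bS$ with $gy\in Y_0$. The \emph{Legendre transform} of an invariant metric $\phi$ is
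\[
\phi^*(\lambda)\coloneqq\max_{X^\an}(\Phi_\lambda-\phi)=\sup_{X_0^\an}(\ell_\lambda-\phi).
\]
It is finite, convex and lower semicontinuous on $\Delta$, hence continuous. For $\gamma=(k,\chi)\in\Gamma$, we have $k\phi^*(\chi/k)=\log\|f_\gamma\|_\phi$.

\begin{thm}\label{legendre}
The following properties hold.
\begin{enumerate}
\item Every invariant semipositive metric satisfies $\phi=\max_{\lambda\in\Delta}(\Phi_\lambda-\phi^*(\lambda))$.
\item If $c\colon\Delta\to\R$ is bounded and lower semicontinuous, then $\max_{\lambda\in\Delta}(\Phi_\lambda-c(\lambda))$ is an invariant semipositive metric.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi^{**}\le\phi$ be the right hand side in (i). As $\phi$ is a uniform limit of Fubini--Study metrics, it suffices to prove
\begin{equation}\label{key}
|s(y)|\le\|s\|_\phi\,e^{k\phi^{**}(y)}\qquad(s\in R_k,\ y\in Y^\an).
\end{equation}

Assume first that $K=\C$. Then $R_k=\bigoplus V_\chi$ is multiplicity free. Give $V_\chi$ the invariant hermitian norm in which $f_{(k,\chi)}$ is a unit vector, and write $s=\sum s_\chi$ and $d_k\coloneqq\dim R_k$. By Schur's lemma,
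\[
\int_\bS|s(gy)|^2dg=\sum_\chi|s_\chi|^2\int_\bS|f_{(k,\chi)}(gy)|^2dg .
\]
On a translation invariant space of functions on $\bS$ of dimension at most $d_k$, the supremum norm is at most $\sqrt{d_k}$ times the $L^2$-norm. Hence $\max_g|s(gy)|$ and $\max_\chi|s_\chi|e^{k\Phi_{\chi/k}(y)}$ agree up to a factor $d_k$. Consequently
\begin{equation}\label{complex norm}
d_k^{-1}\|s\|_\phi\le\max_\chi|s_\chi|\,e^{k\phi^*(\chi/k)}\le d_k\|s\|_\phi .
\end{equation}
This gives \eqref{key} up to a factor $d_k^2$, which disappears on passing to high powers of $s$.

Now let $K$ be non-archimedean. After extending it, we may assume that $y\in Y(K)$ and $|K^\times|=\R_{>0}$. We may assume $s(y)\ne0$, and we rescale $s$ and $y$ such that $\|s\|_\phi=1=|s(\sigma y)|$. Let $A=\bigoplus A_m$, with $A_m\subset R_{mk}$, be the $K^\circ$-algebra generated by the coefficients of $s$. By \eqref{sigma} and \eqref{coefficient norm}, all $t\in A_m$ satisfy $\|t\|_\phi\le1$ and $|t(\sigma y)|\le1$. The homogeneous $t$ with $|t(\sigma y)|<1$ span a $G$-stable prime ideal $J$. The degree one part of $A/J$ is a non-zero representation of $G$ over the residue field, so it contains a $B$-eigenvector. We lift a power of it by Theorem \ref{power reductivity} and take the component of the right degree and weight. This gives a $B$-eigenvector $f\in A_m\setminus J$, say of weight $mk\lambda$. Then $\|f\|_\phi\le1=|f(\sigma y)|$, which means $\Phi_\lambda(y)\ge\phi^*(\lambda)$. Thus $e^{k\phi^{**}(y)}\ge1\ge|s(y)|$, and (i) follows.

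In (ii), the maximum is finite by (i), applied to any invariant semipositive metric. As $\ell_\lambda$ respects convex combinations, the maximum does not change if we replace $c$ by its convex envelope, which is continuous. By uniform approximation, we may assume that $c$ is affine on the simplices of a rational triangulation of $\Delta$. Then the maximum is attained at the vertices. The resulting metric is a Fubini--Study metric in the non-archimedean case, and a uniform limit of such metrics in the complex case.
\end{proof}

\section{Monge--Amp\`ere measures}

We keep the setting of the previous section. We express the relative volume of two invariant metrics through their Legendre transforms and then differentiate.

\subsection{Relative volumes}
The \emph{relative volume} of two metrics is
\[
\vol(\phi,\psi)\coloneqq\lim_{k\to\infty}\frac{n!}{k^{n+1}}\log\frac{\det\|\cdot\|_\psi}{\det\|\cdot\|_\phi},
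\]
where $\det\|\cdot\|$ is the norm induced on the top exterior power of $R_k$, see \cite{BE}. The following theorem is due to Berman and Boucksom \cite{BB} over $\C$, where it is applied on a resolution of $X$. Over an arbitrary non-archimedean field, it is due to Boucksom, Gubler and Martin \cite{BGM}.

\begin{thm}\label{differentiability}
If $\phi$ is semipositive and $f\in C(X^\an)$, then $t\mapsto\vol(\phi+tf,\phi)$ is differentiable at $0$ with derivative $\int f\MA(\phi)$.
\end{thm}

\begin{prop}\label{volume}
The polynomial $P$ has degree $n-r$. For all invariant metrics $\phi,\psi$, we have
\[
\vol(\phi,\psi)=\int_\Delta(\psi^*-\phi^*)\,d\DHm .
\]
\end{prop}

\begin{proof}
Let $H^0(\chi)$ be the space of $f\in K[G]$ with $f(gb)=\chi(b)^{-1}f(g)$ for $b\in B^-$. It is the space of sections of a line bundle on $G/B^-$, and its dimension is given by Weyl's formula. Hence, as in \cite{Bri}, the measures
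\begin{equation}\label{weyl}
k^{-r-\deg P}\sum_{(k,\chi)\in\Gamma}\dim H^0(\chi)\,\delta_{\chi/k}
\end{equation}
converge to a positive multiple of $\DHm$ as $k\to\infty$. Over $\C$, we have $V_\chi\simeq H^0(\chi)$, and both claims follow from \eqref{weyl} and \eqref{complex norm}. From now on, $K$ is non-archimedean.

\emph{Step 1: Leading terms.} Fix a total order on the weights which is compatible with addition and makes the positive roots positive. For $\gamma=(k,\chi)\in\Gamma$, let $R_{\le\gamma}$ be the largest $G$-submodule of $R_k$ whose weights are at most $\chi$. Its vectors of weight $\chi$ are $U$-invariant, so they are the multiples of $f_\gamma$. For $s\in R_{\le\gamma}$, we can thus write
\[
s(gy)=\tau_\gamma(s)(g)\,f_\gamma(y)+(\text{terms of lower weight in $y$}).
\]
As $U^-$ lowers weights, $\tau_\gamma(s)\in H^0(\chi)$. We have $\tau_{\gamma+\gamma'}(ss')=\tau_\gamma(s)\tau_{\gamma'}(s')$. Applying \eqref{coefficient norm} to the components of weight $\chi$ of the coefficients of $s$, we get
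\begin{equation}\label{lower}
|\tau_\gamma(s)|\cdot\|f_\gamma\|_\phi\le\|s\|_\phi .
\end{equation}

For $0\ne s\in R_k$, let $\chi$ be the largest weight of the module generated by $s$. Then $\gamma=(k,\chi)\in\Gamma$ and $\tau(s)\coloneqq\tau_\gamma(s)\ne0$. The restriction of $\tau(s)$ to $U$ is a non-zero polynomial of degree $O(k)$ in the root coordinates $z$. Let $c(s)z^\beta$ be its lexicographic leading term and put $\nu(s)\coloneqq(k,\chi,\beta)$. The values $\nu(s)$ with $k>0$ form a semigroup $S$. Its part $S_k$ of degree $k$ indexes a complete flag of $R_k$. For $\nu\in S$, put
\[
F_\phi(\nu)\coloneqq\inf\log\|s\|_\phi,\qquad F_0(\nu)\coloneqq\inf\log|\tau(s)|\ge0,
\]
where $s$ runs through the sections with $\nu(s)=\nu$ and $c(s)=1$. Determinants of ultrametric norms are multiplicative in exact sequences \cite[\S2]{BE}. Hence
\begin{equation}\label{sum}
\vol(\phi,\psi)=\lim_{k\to\infty}\frac{n!}{k^{n+1}}\sum_{\nu\in S_k}(F_\psi-F_\phi)(\nu).
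\end{equation}

\emph{Step 2: Homogenization.} The functions $F=F_\phi,F_0$ are subadditive. We set $\widehat F(\nu)\coloneqq\lim_mF(m\nu)/m\le F(\nu)$ and claim that
\begin{equation}\label{homogenized}
\widehat F_\phi(\nu)=\widehat F_0(\nu)+k\phi^*(\chi/k)\qquad\text{for }\nu=(k,\chi,\beta).
\end{equation}
The inequality $\ge$ follows from \eqref{lower}. For the converse, let $f_i$ be the coefficients of $f_\gamma$. By \eqref{coefficient norm} and \eqref{lower}, the elements $\tau_\gamma(f_i)$ lie in $K^\circ[G]$. They satisfy $\sum_ie_i(g^{-1})\tau_\gamma(f_i)(g)=1$, so they generate the line bundle of weight $\chi$ on the proper $K^\circ$-scheme $G/B^-$. The section ring of this line bundle is therefore integral over the $K^\circ$-algebra which they generate.

Given $s$ with $\nu(s)=\nu$, rescale it such that $|\tau(s)|=1$. By integrality, there is $d$ such that for all $m\ge d$ we have $\tau(s)^m=\sum_{j<d}b_{m,j}(\tau_\gamma(f_i))\,\tau(s)^j$ with homogeneous polynomials $b_{m,j}$ of degree $m-j$ over $K^\circ$. The section $t_m\coloneqq\sum_{j<d}b_{m,j}(f_i)\,s^j$ satisfies $\tau(t_m)=\tau(s)^m$ and $\|t_m\|_\phi\le C\|f_\gamma\|_\phi^m$, with $C$ independent of $m$. Undoing the rescaling, we get $\widehat F_\phi(\nu)\le F_0(\nu)+k\phi^*(\chi/k)$. Applied to the multiples of $\nu$, this proves \eqref{homogenized}.

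\emph{Step 3: Counting.} The \emph{body} of a graded semigroup such as $S$ is the closure of $\bigcup_kS_k/k$. If it is compact of dimension $q$ and if the degrees generate $\Z$, then $k^{-q}\sum_{\nu\in S_k}\delta_{\nu/k}$ converges to the Lebesgue measure on the body, with a normalization depending only on the group generated by $S$ \cite[\S1]{KK}. In our case $q=n$, as $\#S_k=\dim R_k$.

For $t\in\R$, consider the semigroups $S^t\coloneqq\{F_\phi<tk\}\subset\widehat S^t\coloneqq\{\widehat F_\phi<tk\}$. They have the same body. If $\nu_0\in S^t$ and $\nu\in S$, then $\nu+m\nu_0\in S^t$ for large $m$. So both semigroups generate the same group as $S$, unless they are empty. We conclude that $\#(\widehat S^t_k\setminus S^t_k)=o(k^n)$. The density of $S^t$ in $S$ tends to $1$ as $t\to\infty$, and $\widehat S^t$ is empty for $t\ll0$ by \eqref{homogenized}. Letting $t$ run through $\varepsilon\Z$, we see that $F_\phi\le\widehat F_\phi+\varepsilon k$ at all but $o(k^n)$ points of $S_k$. The same holds for $\psi$, and $|F_\psi-F_\phi|\le k\max|\psi-\phi|$. Hence we may replace $F$ by $\widehat F$ in \eqref{sum}, and \eqref{homogenized} gives
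\[
\vol(\phi,\psi)=\lim_{k\to\infty}\frac{n!}{k^n}\sum_{(k,\chi,\beta)\in S_k}(\psi^*-\phi^*)(\chi/k).
\]

Finally, let $S'\supset S$ be the semigroup formed in the same way with the leading terms of all non-zero elements of $H^0(\chi)$, for $(k,\chi)\in\Gamma$. Every element of $H^0(\chi)$ has a power in the algebra generated by the simple submodule of $H^0(\chi)$ \cite{Gro92,FK}, and this submodule lies in the image of $\tau_\gamma$. Thus $S$ and $S'$ have the same body. So $\#S'_k$ grows like $k^n$, and $\chi/k$ has the same limit distribution on $S_k$ as on $S'_k$. Both claims now follow from \eqref{weyl}.
\end{proof}

\subsection{The transport formula}
For an invariant metric $\phi$ and $\lambda\in\Delta$, let $Q_\lambda\subset X^\an/\bS$ be the set where $\Phi_\lambda-\phi$ attains its maximum.

\begin{thm}\label{transport}
Let $\phi$ be an invariant semipositive metric. Then $Q_\lambda$ is a single point for almost all $\lambda$, and the image of $\MA(\phi)$ in $X^\an/\bS$ is the image of $\DHm$ under $\lambda\mapsto Q_\lambda$. In the non-archimedean case, $\MA(\phi)$ is supported on the skeleton.
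\end{thm}

\begin{proof}
Let $f$ be an invariant continuous function. The function $t\mapsto-(\phi+tf)^*(\lambda)$ is concave and Lipschitz, uniformly in $\lambda$. Its right and left derivatives at $0$ are $\min_{Q_\lambda}f$ and $\max_{Q_\lambda}f$. Theorem \ref{differentiability} and Proposition \ref{volume} give
\[
\int_\Delta\min_{Q_\lambda}f\,d\DHm=\int f\MA(\phi)=\int_\Delta\max_{Q_\lambda}f\,d\DHm .
\]
By \ref{separation} and Theorem \ref{legendre}, and as $C(\Delta)$ is separable, countably many $f$ separate the points of $X^\an/\bS$. This proves the first two claims.

In the non-archimedean case, let $f\in C(X^\an)$ be arbitrary. By \eqref{sigma}, we have $\|s\|_{\phi+tf\circ\sigma}\le\|s\|_{\phi+tf}$. So $\vol(\phi+tf,\phi)\le\vol(\phi+tf\circ\sigma,\phi)$ for all $t\in\R$, with equality at $t=0$. The derivatives at $0$ therefore agree, which means that $\sigma_*\MA(\phi)=\MA(\phi)$.
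\end{proof}

\section{Tropicalization of spherical varieties}

The results above become statements about convex functions as soon as $\Phi_\lambda$ is affine in $\lambda$. This is automatic in the non-archimedean case. In the complex case we deduce it from polarity.

\subsection{The non-archimedean setting}

\begin{art}\label{linear}
The \emph{canonical metric} is $\phi_\can\coloneqq\max_{\lambda\in\Delta}\Phi_\lambda$. We call $(X,L)$ \emph{linear} if $(k,\chi)\mapsto k\Phi_{\chi/k}(y)$ is additive on $\Gamma$ for every $y$. Over a non-archimedean field this always holds, because $\sigma y$ is a multiplicative seminorm.

The points of $N_\Sigma$ are the homomorphisms $\Gamma\to\R\cup\{-\infty\}$ which take a finite value in some positive degree, modulo real multiples of the degree. The finite homomorphisms form $N_\R$. In the linear case, we thus get a continuous invariant map $\trop\colon X^\an\to N_\Sigma$ with $\trop^{-1}(N_\R)=O^\an$. Another choice of the $f_\gamma$ changes it by a translation. On $Y_O^\an$, we have
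\[
\Phi_\lambda=\Phi_{\lambda_0}+\langle\lambda-\lambda_0,\trop\rangle,\qquad\phi_\can=\Phi_{\lambda_0}+h\circ\trop .
\]
The set $\V_K\coloneqq\trop(O^\an)$ is closed in $N_\R$, and its closure $\Vbar_K$ in $N_\Sigma$ is $\trop(X^\an)$. By Theorem \ref{legendre}, differences of invariant semipositive metrics factor through $\trop$. Hence \ref{separation} shows that $\trop$ induces a homeomorphism $X^\an/\bS\to\Vbar_K$.

For a function $u$ on a subset of $\V_K$, we write $\phi_u\coloneqq\Phi_{\lambda_0}+u\circ\trop$. If $u$ is convex on $N_\R$ and $u-h$ is bounded, then $u=\max_{\lambda\in\Delta}(\langle\lambda-\lambda_0,\cdot\rangle-c(\lambda))$ for a continuous $c$. So $\phi_u$ extends to a semipositive metric on $L$ by Theorem \ref{legendre}(ii).
\end{art}

\begin{art}\label{definable}
Let $K$ be non-archimedean. The set $\V_K$ does not change under extension of $K$. For an algebraically closed and non-trivially valued extension $F$, the set $\trop(O(F))$ is given by a first order formula in the coefficients of finitely many $f_\gamma$. By quantifier elimination for such fields \cite[Chapter 7]{HHM}, it is a finite boolean combination of half-spaces with rational slopes, which does not depend on $F$. As $\V_K$ is closed, it is a finite union of polyhedra. If $K$ is trivially valued, then these are rational cones.
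\end{art}

\begin{prop}\label{convex}
For non-archimedean $K$, the set $\V_K$ is a convex polyhedron with non-empty interior.
\end{prop}

\begin{proof}
Suppose that $\V_K$ is not convex. Then there are $a\ne b$ in $\V_K$ such that the open segment between them misses $\V_K$. Fix a euclidean norm. Near $0$, the set $\V_K-a$ agrees with a closed cone not containing $b-a$. So there is $0<\kappa\le1$ with ${\rm dist}(x,[a,b])\ge\kappa|x-a|$ for all $x\in\V_K$ near $a$. Choose $\delta>0$ such that $\Delta$ contains the ball of radius $\delta$ about $\lambda_0$. For large $C$, put
\[
u(x)\coloneqq\max\bigl(\delta\,{\rm dist}(x,[a,b]),\,h(x)-C\bigr),\qquad u'(x)\coloneqq\max\bigl(u(x),\,\kappa\delta|x-a|\bigr).
\]
The semipositive metrics $\phi_u$ and $\phi_{u'}$ agree near $\trop^{-1}(a)$. By locality, their Monge--Amp\`ere measures give the same mass to this fibre. By Theorem \ref{transport}, the first mass is $\DHm(D)$, where $D$ is the set of $\lambda\in\Delta$ such that $u-\langle\lambda-\lambda_0,\cdot\rangle$ attains its global minimum on $\V_K$ at $a$. The second mass is $\DHm(D')$ for the analogous set $D'\supset D$. Now $D'$ contains the ball of radius $\kappa\delta$ about $\lambda_0$, whereas $u(a)=u(b)=0$ shows that $D$ lies in the half-space $\langle\lambda-\lambda_0,b-a\rangle\le0$. This is a contradiction.

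To find an interior point, extend $K$ such that $|K^\times|=\R_{>0}$ and such that there is $y\in Y_0(K)$ with $\Phi_\lambda(y)=\ell_\lambda(y)$ for all $\lambda$. Let $t\in T(K)$ with $|\alpha(t)|\le1$ for all positive roots $\alpha$. Let $f$ be a weight component of a coefficient of $f_\gamma$, where $\gamma=(k,\chi)$, and let $\chi'$ be its weight. Then $\chi-\chi'$ is a sum of positive roots and $|f(y)|\le|f_\gamma(y)|$. So $|f(ty)|=|\chi'(t)|^{-1}|f(y)|\le|f_\gamma(ty)|$. It follows that $\Phi_\lambda(ty)=\ell_\lambda(ty)$. The points $\trop(ty)$ therefore fill a translate of the image of the dominant cone in $N_\R$, which has non-empty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (i) is contained in \ref{coefficients}, \ref{linear} and Proposition \ref{convex}. If $\phi$ is semipositive, then $u$ is convex with slopes in $\Delta$ by Theorem \ref{legendre}(i). Conversely, if $u$ has this property, then $\phi$ agrees with the semipositive metric $\max_\lambda(\Phi_\lambda-\phi^*(\lambda))$ above the interior of $\V_K$. This interior is dense in $\Vbar_K$, so we get (ii). For $\lambda\in\Delta^\circ$, the set $Q_\lambda$ consists of the $a\in\V_K$ with $\lambda\in\partial u(a)$. Hence (iii) follows from Theorem \ref{transport}.
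\end{proof}

\subsection{The complex setting}\label{subsec: complex}
In this subsection $K=\C$. We write $\V_\infty$ for the set $\V_K$ of \ref{linear} in the linear case, and $\V$ for the cone obtained from the trivial absolute value.

\begin{ex}\label{polar examples}
If $X$ is horospherical, then $U^-$ fixes a point of $Y_0$, and so $(X,L)$ is polar. Next let $O=G/H$ be symmetric for an involution $\vartheta$. We can choose $T$ and $B$ such that $BH$ is open and such that each root vector $\xi\in\mathfrak u^-$ either lies in $\mathfrak h$ or satisfies $\vartheta\xi\in\mathfrak u$. Since $\xi+\vartheta\xi\in\mathfrak h$, the pair $(X,L)$ is polar if $\mathfrak h$ acts trivially on the fibre of $L$ at the base point. For an equivariant compactification of a reductive group no condition is needed, because then $\xi+\vartheta\xi\in[\mathfrak h,\mathfrak h]$.
\end{ex}

\begin{art}\label{moment}
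For a real function $\psi$ which is smooth near $y\in Y_O$, define $\mu_\psi(y)\in\mathfrak g^*$ by $\mu_\psi(y)(\xi)\coloneqq-2\partial\psi(\xi\cdot y)$. We view weights as elements of $\mathfrak g^*$ vanishing on $\mathfrak u\oplus\mathfrak u^-$. Wherever $\ell_\lambda$ is finite, $\mu_{\ell_\lambda}$ agrees with $\lambda$ on $\mathfrak b$. If $\psi$ is $\bS$-invariant, then $\mu_\psi$ is $\bS$-equivariant and its real part vanishes on ${\rm Lie}\,\bS$. Using $\mathfrak g={\rm Lie}\,\bS+\mathfrak b$, we get for $y\in Y_O$, $\lambda\in\Delta$ and $\psi\in\Hcal$:
\begin{align}
&\text{if $y$ maximizes $\ell_\lambda$ on $\bS y$, then $\mu_{\ell_\lambda}(y)=\lambda$;}\label{crit1}\\
&\text{if $y$ maximizes $\ell_\lambda-\psi$ on $Y$, then $\mu_\psi(y)=\mu_{\ell_\lambda}(y)=\lambda$.}\label{crit2}
\end{align}

The variety $Y_0$ is homogeneous under $B\times\C^\times$. The map $\pi\colon Y_0\to\Hom(\Mt,\C^\times)$ given by the $f_\gamma$ is its quotient by $U$. Hence $(X,L)$ is polar if and only if
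\[
Z\coloneqq\{y\in Y_0\mid\mu_{\ell_\lambda}(y)=\lambda\text{ for all }\lambda\in\Delta\}
\]
is non-empty. All points of $\Delta^\circ$ have the same stabilizer $G_E$ in $G$. It is a Levi subgroup which fixes $E$ pointwise.
\end{art}

The next lemma is a form of the local structure theorem; the set $Z$ is a flat in the sense of Knop \cite{Kno}.

\begin{lem}\label{flat}
Let $(X,L)$ be polar. Then $Z=\{y\in Y_0\mid\mu_{\ell_\lambda}(y)=\lambda\}$ for every single $\lambda\in\Delta^\circ$. It is an orbit of $T\times\C^\times$, and $\pi|_Z$ is an isomorphism.
\end{lem}

\begin{proof}
Let $y\in Z$. Since $\mu_{\ell_\lambda}$ is $B$-equivariant, the set in question is the orbit of $y$ under $(B\cap G_E)\times\C^\times$. So it is independent of $\lambda\in\Delta^\circ$ and equal to $Z$. The derived group $G_E'$ fixes all $f_\gamma$. It therefore preserves $Z\cap\pi^{-1}(\pi(y))=(U\cap G_E)y$. On this affine variety, the maximal unipotent subgroup of $G_E'$ has only constant invariants. So its coordinate ring is the trivial module and it is a point. The claims follow.
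\end{proof}

\begin{prop}\label{polar linear}
If $(X,L)$ is polar, then it is linear and $\V_\infty$ is a translate of $\V$.
\end{prop}

\begin{proof}
The map $a\coloneqq\log|\pi|$ identifies the quotient of $Z$ by the compact torus of $T\times\C^\times$ with $\Nt\coloneqq\Hom(\Mt,\R)$. Let $\psi\in\Hcal$. Then $\psi|_Z=u_\psi\circ a$ for a real analytic convex function $u_\psi$, whose Hessian is positive definite on $N_\R=\Nt/\R\deg$. So $m_\psi\coloneqq du_\psi$ induces a diffeomorphism from $N_\R$ onto an open convex subset of $E$. A point of $\Nt$ is determined by the values of $m_\psi$ and $u_\psi$.

For $\lambda\in\Delta^\circ$, a maximum point of $\ell_\lambda-\psi$ lies in $Z$ by \eqref{crit2} and Lemma \ref{flat}. Hence $\Delta^\circ$ is contained in the image of $m_\psi$, and $\mu_\psi=m_\psi\circ a$ on the preimage of $\Delta^\circ$ in $Z$. By analyticity, this identity holds on all of $Z$. We fix one element $\phi$ of $\Hcal$, and write $u\coloneqq u_\phi$, $m\coloneqq m_\phi$ and $\Delta_Z\coloneqq m(\Nt)$. Let $\Weyl$ be the Weyl group of $G$. Recall that real weights are conjugate under $\bS$ only if they are conjugate under $\Weyl$, and that distinct points of $\Delta$ are never conjugate.

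\emph{Step 1: Affine symmetries.} Let $y\in Z$. By Theorem \ref{legendre}(i), there are $g\in\bS$ and $\lambda\in\Delta$ such that $gy$ maximizes $\ell_\lambda-\phi$. By \eqref{crit2}, $\lambda$ is the dominant conjugate of $m(a(y))$. In particular $\Delta_Z\subset\Weyl\Delta$. So the open convex sets $\Delta_Z\cap w^{-1}\Delta^\circ$, for $w\in\Weyl$ with $wE=E$, have dense union in $\Delta_Z$.

Take a non-empty one and let $\Omega\subset\Nt$ be its preimage under $m$. Define an analytic map $\iota\colon\Omega\to\Nt$ by $m\circ\iota=w\,m$ and $u\circ\iota=u$. If $a(y)\in\Omega$, then $\lambda\in\Delta^\circ$, so $gy\in Z$ and $a(gy)=\iota(a(y))$. For a representative $\dot w\in\bS$, the element $g\dot w^{-1}$ fixes $\lambda$, hence all of $E$. By equivariance, we get
\[
u_\psi\circ\iota=u_\psi\quad\text{and}\quad m_\psi\circ\iota=w\,m_\psi\qquad\text{for all }\psi\in\Hcal .
\]
Differentiating the first identity, we see that $(d\iota)^tw$ fixes all covectors $du_\psi$.

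Distinct points of the open set $m^{-1}(\Delta^\circ)$ represent distinct orbits of $\bS\times S^1$, so the $u_\psi$ separate them by \ref{separation}. By the rank theorem, the $du_\psi$ span the cotangent space at some point, and by analyticity they do so on a dense set. Hence $(d\iota)^t=w^{-1}$ on the connected set $\Omega$. So $\iota$ is the restriction of an affine map, and $u_\psi\circ\iota=u_\psi$ holds on all of $\Nt$.

Let $\Weyl_Z$ be the group generated by these affine maps. Its linear parts form a finite group, and no non-zero translation preserves $u$. So $\Weyl_Z$ is finite. After rescaling the $f_\gamma$, we may assume that it acts linearly. Its dual action on $E$ is induced by elements of $\Weyl$, the map $m$ is equivariant, and $\Delta_Z\subset\Weyl_Z\Delta$. By \ref{separation}, all points of a $\Weyl_Z$-orbit represent the same orbit of $\bS\times S^1$.

\emph{Step 2: $\Weyl_Z$ is a reflection group.} No reflecting hyperplane of $\Weyl_Z$ meets $\Delta^\circ$. So $\Delta^\circ$ lies in an open chamber $\mathscr C\subset\Mt_\R$ of the subgroup generated by the reflections in $\Weyl_Z$. We claim that $\Delta^\circ=\mathscr C\cap\Delta_Z$. Otherwise this convex set contains an open piece of a facet of $\Delta$. Each point of the piece lies in $w\Delta$ for some $w\ne1$ in $\Weyl_Z$, and is therefore fixed by $w$. Then one such $w$ is a reflection in a hyperplane meeting $\mathscr C$, which is absurd. The claim shows that the stabilizer of $\mathscr C$ preserves $\Delta^\circ$, hence is trivial. So $\Weyl_Z$ is generated by reflections.

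Let $\mathscr C^\vee\subset\Nt$ be the closed chamber corresponding to $\mathscr C$. For a reflection $w$ and $b\ne wb$, strict convexity gives $\langle m(b)-wm(b),b-wb\rangle>0$. Thus $m(\mathscr C^\vee)\subset\overline{\mathscr C}\cap\Delta_Z\subset\Delta$. It follows that distinct points of $\mathscr C^\vee$ represent distinct orbits.

\emph{Step 3: Linearity.} Let $y\in Y_O$ and $\lambda\in\Delta^\circ$. By \eqref{crit1} and Lemma \ref{flat}, the maximum of $\ell_\lambda$ on $\bS y$ is attained in $Z$. By the first two steps, $a(\bS y\cap Z)=\Weyl_Zb$ for a unique $b\in\mathscr C^\vee$. Therefore
\[
\Phi_\lambda(y)=\max_{w\in\Weyl_Z}\langle\lambda,wb\rangle=\langle\lambda,b\rangle .
\]
By continuity in $\lambda$ and then in $y$, the pair $(X,L)$ is linear. The set $\V_\infty$ is the image of $\mathscr C^\vee$ in $N_\R$, a closed convex cone with non-empty interior.

\emph{Step 4: Comparison with $\V$.} Let $x(z)$ be a point of $O$ over the algebraically closed field of convergent Puiseux series, valued by $|z|=e^{-1}$. The complex function $k\Phi_{\chi/k}$ differs from $\log\max_i|f_i|$ by a bounded amount, where the $f_i$ are the coefficients of $f_{(k,\chi)}$. Hence
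\[
\trop_\infty(x(z))=\trop_v(x)\log(1/z)+O(1)\qquad(z\to0^+).
\]
By \ref{definable}, every rational point of $\V$ has the form $\trop_v(x)$. So $\V\subset\V_\infty$. The orbits of rational one-parameter subgroups in $Z$ show in the same way that the rational points of $\V_\infty$ lie in $\V$.
\end{proof}

\subsection{Corresponding spherical varieties}
We call a polarized spherical variety \emph{saturated} if $f_\gamma$ is regular on $Y_O$ for all $\gamma=(k,\chi)\in\Mt$ with $\chi$ dominant.

\begin{lem}\label{saturated}
A polar complex variety is saturated.
\end{lem}

\begin{proof}
A prime divisor of $O$ outside $X_0$ is not stable under some minimal parabolic subgroup $P_\alpha$, and then it meets $P_\alpha X_0$. So it suffices to show that $f_\gamma$ is regular on $P_\alpha y$ for $y\in Z$ and all simple roots $\alpha$. The function $g\mapsto f_\gamma(gy)$ is a rational section of the line bundle of degree $\langle\chi,\alpha^\vee\rangle$ on $B\backslash P_\alpha\simeq\PP^1$. It is invertible on the open set where $gy\in Y_0$. This set is an orbit of an algebraic subgroup of ${\rm PGL}_2$, so it misses at most two points. On the root subgroup of $-\alpha$, we can thus write
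\[
f_\gamma(u_{-\alpha}(t)y)=f_\gamma(y)(1-b_1t)^{v_1(\gamma)}(1-b_2t)^{v_2(\gamma)} .
\]
Here $b_1\ne b_2$ are complex numbers, possibly zero. The $v_i$ are linear forms on $\Mt$ which are non-negative on $\Gamma$ and satisfy $v_1+v_2=\alpha^\vee$. As $y\in Z$, the derivative at $t=0$ vanishes, so $b_1v_1+b_2v_2=0$. Hence $v_1$ and $v_2$ are non-negative multiples of $\alpha^\vee$, which proves the claim.
\end{proof}

\begin{definition}\label{corresponding}
A polarized spherical variety $(X_v,L_v)$ over a non-archimedean field $K$ \emph{corresponds} to a polar complex variety $(X_\infty,L_\infty)$ if it is saturated, has the same moment polytope and the same degree, and if $\V_K$ is a translate of $\V$. We then rescale the complex functions $f_\gamma$ such that $\V_\infty=\V_K$, and denote this set by $\V$.
\end{definition}

\begin{prop}\label{existence}
For every polar complex variety, there is a number $p_0$ such that a corresponding variety exists over each algebraically closed non-archimedean field of residue characteristic zero or larger than $p_0$.
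\end{prop}

\begin{proof}
Choose a finitely generated ring $A\subset\C$ over which the following are defined: $X$, $L$, the action, a point of $X_0$, and the $f_\gamma$ for finitely many generators of $\Gamma$ and of the monoid of dominant elements of $\Mt$. After localizing $A$, we may assume that the model is flat, that its fibres are polarized spherical varieties, that the spaces $R_k$ commute with base change, and that the chosen $f_\gamma$ are non-zero and regular on the open orbit of every fibre. By Theorem \ref{power reductivity}, every $B$-eigenvector on a fibre has a power which lifts. So all fibres have moment polytope $\Delta$, and they are saturated.

Consider algebraically closed non-trivially valued fields $F$ of any rank, with a homomorphism from $A$ to the valuation ring. There is a first order sentence expressing that $\trop(O(F))$ is the set defined by the linear inequalities of $\V$. By \ref{definable} and quantifier elimination, it holds whenever all non-zero elements of $A$ become units. By the compactness theorem, it suffices that finitely many of them become units. After inverting these, every homomorphism $A\to K^\circ$ yields a corresponding variety. Finally, $A$ maps to $\overline\Z[1/N]$ for some $N\geq1$, and we can take $p_0=N$.
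\end{proof}

\section{The correspondence for $\theta$-psh functions}

We now pass from global metrics to psh metrics on invariant open subsets and prove Theorems \ref{thmB} and \ref{thmC}.

\subsection{Invariant open subsets}
In this subsection, $(X,L)$ is saturated, and it is either non-archimedean or polar. So it is linear and $\V_K$ is a convex polyhedron with non-empty interior $\V_K^\circ$. The proof of Theorem \ref{thmA} then applies in both cases.

\begin{lem}\label{enlarge}
Let $u$ be a convex function on $N_\R$ with slopes in a bounded subset of $E^+$. Above any bounded open subset of $\V_K$, the metric $\phi_u$ is a uniform limit of smooth psh metrics. The image of $\MA(\phi_u)$ in $\V_K$ is the measure $A\mapsto\int_{E^+\cap\partial u(A)}P\,d\lambda$. In the non-archimedean case, $\MA(\phi_u)$ is supported on the skeleton.
\end{lem}

\begin{proof}
Choose a rational polytope in $E^+$ containing $\Delta$ and the slopes of $u$. Let $k$ be large and divisible. By saturation, the vertices of the polytope give sections $f_\gamma$ of $L^{\otimes k}$ over $O$. Together with $R_k$, they generate a finite dimensional $G$-module, which embeds $O$ into a projective space. Let $X'$ be the closure of $O$, normalized in the complex case. Then $(X',\mathscr O(1))$ is a polarized spherical variety with open orbit $O$, and it is polar in the complex case. Up to the factor $k$, it has the same tropicalization map on $O^\an$, and its moment polytope $\Delta'$ contains the chosen polytope.

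Let $h'$ be the analogue of $h$ for $\Delta'$. On a bounded set, $u=\max(u,h'-C)$ for large $C$, and this function defines a semipositive metric on $X'$. Theorem \ref{thmA} for $X'$ gives the claims, with $\Delta'$ in place of $E^+$ and with a positive multiple of $d\lambda$. By locality, the multiple is $1$: compare the formulas for $X$ and $X'$ near a point of $\V_K^\circ$, for a strictly convex function with slopes in $\Delta^\circ$. Now let $\Delta'$ exhaust $E^+$.
\end{proof}

\begin{prop}\label{local}
Let $\varphi$ be a continuous function on an open subset $W$ of $\Vbar_K$. Then $\phi\coloneqq\phi_\can+\varphi\circ\trop$ is psh if and only if $u\coloneqq\varphi+h$ is locally convex on $W\cap\V_K$ with slopes in $E^+$.
\end{prop}

\begin{proof}
Assume the condition on $u$. Locally on $W\cap\V_K$, the function $u$ is a uniform limit of maxima of finitely many affine functions with slopes in $E^+$. By Lemma \ref{enlarge}, $\phi$ is psh above $W\cap\V_K$. In the complex case this suffices, since $\phi$ is continuous and $X$ is normal \cite[Th\'eor\`eme 1.7]{Dem}. In the non-archimedean case, we apply the same argument to $\max((1-\varepsilon)u,h-1/\varepsilon)$. The associated metric equals $\phi_\can-1/\varepsilon$ near the complement of $O^\an$, so it is psh on $\trop^{-1}(W)$. For $\varepsilon\to0$, it converges to $\phi$ locally uniformly above $W\cap\V_K$. Compactly supported forms of top degree have their support in $O^\an$ \cite[Lemme 3.2.5]{CD}. So the first Chern currents converge and $\phi$ is psh.

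Conversely, let $\phi$ be psh. Let $q$ be a quadratic polynomial on $N_\R$ with positive definite Hessian $H$, and put $p\coloneqq\lambda_0+\nabla q$. Let $D\subset W\cap\V_K^\circ$ be a closed ball which $p$ maps into the interior of $E^+$. We replace $q$ by the supremum of its tangent affine functions at the points of $D$. Let $\eta\ge0$ be a smooth function, small in $C^2$ and supported in the interior of $D$. Then Lemma \ref{enlarge} applies to $q+t\eta$ for $0\le t\le1$. We put $\psi\coloneqq\phi_q$ and $g\coloneqq\eta\circ\trop$, and write $\omega_\psi$ for $c_1(L,\psi)$. We claim that
\begin{equation}\label{test}
\int(\phi-\psi)\,(\omega_{\psi+g}-\omega_\psi)\wedge\omega_\psi^{n-1}+\int g\,\omega_\psi^n\ge0 .
\end{equation}
Choose smooth psh metrics $\psi_\varepsilon$ and $\psi'_\varepsilon$ within $\varepsilon$ of $\psi$ and $\psi+g$. Let $M_\varepsilon$ be a regularized maximum with $M_\varepsilon(x,y)=x$ for $x\ge y+2\varepsilon$. Then $g_\varepsilon\coloneqq M_\varepsilon(\psi_\varepsilon,\psi_\varepsilon'-5\varepsilon)-\psi_\varepsilon$ is smooth and non-negative, and it vanishes where $g$ does. Evaluating the positive current $\omega_\phi$ on $g_\varepsilon\,\omega_{\psi_\varepsilon}^{n-1}$ gives \eqref{test} for $\psi_\varepsilon$ and $g_\varepsilon$. As $\psi_\varepsilon+g_\varepsilon$ is psh and converges uniformly to $\psi+g$, the claim follows in the limit.

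By Lemma \ref{enlarge}, the image of $\omega_{\psi+tg}^n$ has density $P(p+t\nabla\eta)\det(H+tD^2\eta)$ on $D$. Its derivative at $t=0$ is $\det(H)\,{\rm div}(P(p)H^{-1}\nabla\eta)$. This is the density of the image of $n(\omega_{\psi+g}-\omega_\psi)\wedge\omega_\psi^{n-1}$. Hence \eqref{test} means that
\[
{\rm div}\bigl(P(p)H^{-1}\nabla(u-q)\bigr)+nP(p)\ge0
\]
as a distribution. Since $P$ is a product of $n-r$ coroots, this is the inequality
\begin{equation}\label{subsolution}
\tr(H^{-1}D^2u)+\sum_\alpha\frac{\langle\lambda_0+\nabla u,\alpha^\vee\rangle}{\langle p,\alpha^\vee\rangle}\ge0 .
\end{equation}
It holds on the part of $W\cap\V_K^\circ$ which $p$ maps into the interior of $E^+$.

Replacing $q$ by $\varepsilon q$ and letting $\varepsilon\to0$, we get $\tr(H^{-1}D^2u)\ge0$ for all $H$. So $u$ is locally convex on $W\cap\V_K^\circ$, and by continuity on $W\cap\V_K$. Now consider the absolutely continuous part of \eqref{subsolution} for all $q$ with rational coefficients. At almost every point, it holds simultaneously for all $H$ and all interior points $p$ of $E^+$. We let $H\to\infty$, and then we let $p$ tend to a relative interior point of a facet of $E^+$. The coroots in the sum which vanish on this facet are positive multiples of each other on $E$. We conclude that $\lambda_0+\nabla u$ satisfies the inequality of the facet almost everywhere. So the slopes of $u$ lie in $E^+$.
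\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertions are Propositions \ref{polar linear} and \ref{existence}, together with \ref{linear}. Invariant continuous functions on $\trop_w^{-1}(W)$ come from continuous functions on $W$. So the bijections follow from Lemma \ref{saturated} and Proposition \ref{local}. The formula in Lemma \ref{enlarge} is the same for $w=\infty$ and for $w=v$. The last assertion follows from this by the local uniform approximation used in the proof of Proposition \ref{local}.
\end{proof}

\subsection{Necessity of the hypotheses}\label{subsec: necessity}

\begin{proof}[Proof of Theorem \ref{thmC}]
The symbols $\Delta$, $O$, $\ell_\lambda$ and $\Phi_\lambda$ refer to $X_\infty$. Let $\xi$ be a strictly dominant cocharacter and let $y_0\in Y_0$. Then
\begin{equation}\label{asymptotic}
\Phi_\lambda(\xi(z)y_0)=\ell_\lambda(y_0)+\langle\lambda,\xi\rangle\log|z|^{-1}+o(1)\qquad(z\to0).
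\end{equation}
Indeed, let $\gamma=(k,\chi)\in\Gamma$. The quotient $f_\gamma(g\xi(z)y_0)/f_\gamma(\xi(z)y_0)$ tends to the diagonal matrix coefficient of the unit vector $f_\gamma\in V_\chi$, uniformly in $g\in\bS$. Its maximal absolute value is $1$. This proves \eqref{asymptotic} for rational $\lambda$. The general case follows, as $\Phi_\lambda-\ell_\lambda$ is non-negative and convex in $\lambda$.

The given homeomorphism yields an open map $\rho\colon X_\infty^\an\to\Vbar_K$. Let $\psi$ be the metric on $L_\infty$ corresponding to the canonical metric on $L_v$. For $\kappa$ in the moment polytope $\Delta_v$ of $X_v$, put
\[
\Psi_\kappa\coloneqq\psi+(\Phi_{\kappa,v}-\phi_{\can,v})\circ\rho .
\]
This is affine in $\kappa$. By Theorem \ref{legendre}(ii) and the hypothesis, the metrics $\max(\Psi_\kappa,\psi-j)$ and $\max(\Phi_\lambda,\psi-j)$ are semipositive for all $j$.

The set $\Omega\coloneqq O^\an\cap\rho^{-1}(\V_K^\circ)$ is open and dense. Fix $x_0\in\Omega$ and $\kappa\in\Delta_v$. By Theorem \ref{legendre}(i), there is $\lambda_j\in\Delta$ such that $\Phi_{\lambda_j}-\max(\Psi_\kappa,\psi-j)$ is maximal at $x_0$. Let $\lambda(\kappa)$ be a limit point of the $\lambda_j$. Then $\Phi_{\lambda(\kappa)}-\Psi_\kappa$ is maximal at $x_0$ on $\Omega$, and hence on $\rho^{-1}(\V_K^\circ)$. On the other hand, it is the decreasing limit of the functions $\max(\Phi_{\lambda(\kappa)},\psi-j)-\Psi_\kappa$, and these are convex functions of $\rho$ by Theorem \ref{thmA}. A convex function with an interior maximum is constant. So $\Phi_{\lambda(\kappa)}-\Psi_\kappa$ is constant on $\Omega$.

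For a convex combination $\kappa=\sum t_i\kappa_i$, it follows that $\Phi_{\lambda(\kappa)}-\sum t_i\Phi_{\lambda(\kappa_i)}$ is constant on $O^\an$. By \eqref{asymptotic}, we get first $\lambda(\kappa)=\sum t_i\lambda(\kappa_i)$, and then that the constant is zero. The affine map $\kappa\mapsto\lambda(\kappa)$ is injective, since $\V_K$ has non-empty interior. As the dimensions agree, $\Phi_\lambda(y)$ is affine in $\lambda$ on an open convex subset $\Delta'$ of $\Delta^\circ$, for all $y\in Y_O$.

Take $\lambda'\in\Delta'$ and a point $y\in Y_0$ which maximizes $\ell_{\lambda'}$ on $\bS y$. The function $\lambda\mapsto\Phi_\lambda(y)-\ell_\lambda(y)$ is affine and non-negative on $\Delta'$ and vanishes at $\lambda'$. So it vanishes on $\Delta'$. By \eqref{crit1}, we have $\mu_{\ell_\lambda}(y)=\lambda$ on $\Delta'$, and hence on $\Delta$. Thus $(X_\infty,L_\infty)$ is polar. Finally, comparing $\Psi_\kappa-\Psi_{\kappa'}$ with $\Phi_{\lambda(\kappa)}-\Phi_{\lambda(\kappa')}$ shows that $\rho$ and $\trop_\infty$ differ on $\Omega$ by an affine isomorphism. The last claim now follows from Proposition \ref{polar linear}.
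\end{proof}

\begin{ex}
Let ${\rm SL}_2$ act diagonally on $(\PP^1\times\PP^1,\mathscr O(a,b))$. The highest weight vectors are $(x_1y_2-x_2y_1)^jx_1^{ka-j}y_1^{kb-j}$. Their logarithmic derivatives along $\mathfrak u^-$ are
\[
(ka-j)\,x_2/x_1+(kb-j)\,y_2/y_1 .
\]
On $Y_0$, we have $x_2/x_1\ne y_2/y_1$. So these derivatives have a common zero in $Y_0$ if and only if $a=b$. For $a\ne b$, there is no correspondence with any non-archimedean field.
\end{ex}

\begin{ex}
Let ${\rm SL}_3$ act on the space $X=\PP^5$ of symmetric $3\times3$ matrices $S$, with $L=\mathscr O(1)$. This is polar by Example \ref{polar examples}. Take $K=\C_2$ and $\varepsilon\coloneqq-\log|2|>0$. The highest weight vectors are the monomials in the leading principal minors $d_1,d_2,d_3$. For $\rho_i(S)\coloneqq\log|d_i(\sigma S)|$, we find
\[
\rho_1(S)=\log\max_{i\ne j}(|S_{ii}|,|2S_{ij}|),\quad\rho_2(S)=\rho_1({\rm adj}\,S),\quad\rho_3(S)=\log|\det S| .
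\]
The functions $s_1\coloneqq2\rho_1-\rho_2$ and $s_2\coloneqq2\rho_2-\rho_1-\rho_3$ are coordinates on $N_\R$, and they are exchanged by $S\mapsto{\rm adj}\,S$. Both $4d_2$ and $4d_3$ are integral polynomials in the $S_{ii}$ and $2S_{ij}$. So $\V_K$ satisfies $s_1\ge-2\varepsilon$, $s_2\ge-2\varepsilon$ and $2s_1+s_2\ge-2\varepsilon$. The first two bounds are attained by the conic $xy+z^2$ and by its dual. If $\V_K$ were a translate of a cone, then its apex would be $(-2\varepsilon,-2\varepsilon)$, which violates the third bound. By Theorem \ref{thmC}, there is no correspondence between $X_\C$ and $X_{\C_2}$, although Theorem \ref{thmA} applies to the latter.
\end{ex}

\section{Spherical Monge--Amp\`ere equations}\label{sec: MA equations}

In this section, $K$ is non-archimedean and $(X,L)$ is any polarized spherical variety over $K$.

\subsection{Singular metrics}
A \emph{singular semipositive metric} $\phi$ is a decreasing limit of Fubini--Study metrics which is not identically $-\infty$. Put $\phi_j\coloneqq\max(\phi,\phi_\can-j)$. As in \cite[\S6.2]{BGJK}, the \emph{non-pluripolar Monge--Amp\`ere measure} of $\phi$ is $\lim_j1_{\{\phi>\phi_\can-j\}}\MA(\phi_j)$.

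\begin{lem}\label{singular}
Let $\phi$ be an invariant singular semipositive metric. Then the $\phi_j$ are continuous and semipositive. If $\phi\in\mathscr E(L)$, then $\phi$ is determined by a convex function $u$ on $\V_K$ with slopes in $\Delta$. Every such function $u$ comes from an invariant singular semipositive metric, whose non-pluripolar measure is the measure $A\mapsto\DHm(\Delta\cap\partial u(A))$ on $\V_K$.
\end{lem}

\begin{proof}
Composing with $\sigma$, we may assume that the approximating Fubini--Study metrics are invariant. Their maxima with $\phi_\can-j$ have Legendre transforms which increase to a bounded, convex and lower semicontinuous function. This limit is continuous, so the convergence is uniform by Dini's theorem. By Theorem \ref{legendre}(i), $\phi_j$ is a uniform limit of semipositive metrics.

The convex functions $u_j$ attached to $\phi_j$ by Theorem \ref{thmA} are uniformly Lipschitz. So their decreasing limit $u$ is either finite or identically $-\infty$, and in the second case the non-pluripolar measure is zero. Conversely, a function $u$ as in the statement defines semipositive metrics $\phi_j$ through $\max(u,h-j)$. The formula follows from Theorem \ref{thmA}(iii), since $\partial u_j=\partial u$ where $u>h-j$.
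\end{proof}

\subsection{The solution}

\begin{proof}[Proof of Theorem \ref{thmD}]
The measure $\DHm$ is absolutely continuous with positive density on $\Delta^\circ$. By McCann's theorem \cite{McC}, there is a convex function $c$ on $\Delta^\circ$, unique up to a constant, whose gradient transports $\DHm$ to $\mu$. The function $u$ in the statement is finite and convex with slopes in $\Delta$. For almost every $\lambda$, the point $\nabla c(\lambda)$ lies in $\V_K$ and is the only point $a$ of $\V_K$ with $\lambda\in\partial u(a)$. By Lemma \ref{singular}, $u$ defines a solution in $\mathscr E(L)$. If $\mu$ has compact support, then $c$ is Lipschitz, so $u-h$ is bounded and the solution is continuous.

Conversely, let $u'$ be the function attached to an invariant solution in $\mathscr E(L)$, and put $c'(\lambda)\coloneqq\sup_{\V_K}(\langle\lambda-\lambda_0,\cdot\rangle-u')$. By Lemma \ref{singular}, the supremum is attained for almost all $\lambda\in\Delta$, and $\nabla c'$ transports $\DHm$ to $\mu$. So $c'-c$ is constant on $\Delta^\circ$. Since $u'$ has slopes in $\Delta$, it is recovered from $c'$ by the same formula as $u$ from $c$. This proves uniqueness.
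\end{proof}

\end{document}
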